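\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AN}{\mathrm{AN}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\lcm}{lcm}

\title{On Multilinear Circuits with General Gates:\\ Singular Loci and Optimal Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldreich and Wigderson introduced multilinear circuits with general gates as a route to lower bounds for depth-three Boolean circuits. The AN-complexity of such a circuit is the larger of its arity and its number of gates. They asked for explicit $t$-linear forms, on $t$ blocks of $n$ variables, of complexity $\Omega(tn^{t/(t+1)})$. We prove the following bounds, over every field, for the middle coefficient of a product of $t$ polynomials of degree less than $n$.

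\paragraph*{Depth two.} For $t\ge 2\log_2 n$, the depth-two complexity is $\Theta(tn)$. This settles the depth-two case of their problem from logarithmic degree upwards. It gives an explicit function of degree $O(\log N)$ in $N$ variables whose D-canonical depth-three circuits have size $2^{\Omega(N)}$. For fixed $t$ we obtain $\Omega(n^{1-1/t})$, which is the conjectured bound with $t-1$ in place of $t$.

\paragraph*{Unbounded depth.} With no restriction on depth, the complexity is $\Omega(t\sqrt n)$. For blocks of bounded length this is $\Omega(N)$, which is again optimal. The problem for unbounded depth and low degree remains open.

\medskip
Both optimal bounds come from an estimate on the singular locus of the form in a product of projective spaces.
\end{abstract}

\section{Introduction}

We study two related lower bound problems for multilinear functions. One concerns Boolean circuits of depth three, and the other concerns an arithmetic model that was designed to approach it.

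\paragraph{Depth-three circuits for multilinear functions.}
It is a long-standing problem to find an explicit function of $N$ variables that needs depth-three AND/OR circuits of size $2^{\Omega(N)}$. By Valiant's depth reduction~\cite{Val77}, such a function has no fan-in two circuits of linear size and logarithmic depth. The classical lower bounds have the form $2^{\Omega(\sqrt N)}$~\cite{Has86,PPZ99}, and a recent preprint~\cite{OAI26} gives $2^{\omega(\sqrt N)}$.

Goldreich and Wigderson~\cite{GW} proposed looking for hard functions among the $t$-linear forms $F:(\F_2^n)^t\to\F_2$, which have $N=tn$ variables. They conjectured that some explicit forms need depth-three size $\exp(\Omega(tn^{t/(t+1)}))$. Logarithmic degree is of particular interest, since this is where the conjectured bound becomes $2^{\Omega(N)}$.

\paragraph{Multilinear circuits with general gates.}
As a first step, they suggested proving the conjecture for \emph{canonical} depth-three circuits. These are obtained from arithmetic circuits in which a gate may compute any multilinear polynomial of its inputs. Let $\AN(F)$ be the least $m$ such that $F$ has a circuit of this kind with at most $m$ gates, each of arity at most $m$. Let $\AN_2(F)$ be the same quantity for circuits of depth two. Writing the gates of a depth-two circuit as CNFs and DNFs gives a depth-three Boolean circuit, called \emph{D-canonical}. Guessing and verifying the gate values of a circuit of any depth gives one called \emph{ND-canonical}. The sizes in these two models are exponential in $\AN_2(F)$ and $\AN(F)$ respectively.

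Every $t$-linear form has $\AN(F)\le\AN_2(F)=O(tn^{t/(t+1)})$, and by counting this is tight for almost all forms~\cite{GW}. The problem is to match it with an explicit form. A bound of $\sqrt N$ is trivial for a form that depends on all its variables. Goldreich and Tal~\cite{GT} gave an explicit trilinear form with $\AN=\tilde\Omega(n^{3/5})$ and $\AN_2=\tilde\Omega(n^{2/3})$, and an explicit $4$-linear form with $\AN=\tilde\Omega(n^{2/3})$. For every fixed $\varepsilon>0$, Goldreich~\cite{Gol} gave an explicit $\mathrm{poly}(1/\varepsilon)$-linear form with $\AN_2\ge n^{1-\varepsilon}$. He also pointed out that a linear lower bound is a necessary step towards exponential depth-three lower bounds for these functions. To our knowledge, no bound linear in the number of variables was known for an explicit form, for either measure and in any degree.

\subsection{Our results}

All our bounds are for the form
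\[
F_{t,n}=\sum_{\substack{0\le i_1,\dots,i_t\le n-1\\ i_1+\dots+i_t=\lfloor t(n-1)/2\rfloor}}X_{1,i_1}X_{2,i_2}\cdots X_{t,i_t},
\qquad t,n\ge2 .
\]
This is the middle coefficient of a product of $t$ univariate polynomials, so it can be evaluated in polynomial time. Our first result determines its depth-two complexity once the degree is logarithmic.

\medskip
\noindent{\bf Theorem A.\ }
{\it If $t\ge2\log_2 n$, then
\[
\AN_2(F_{t,n})=\Theta(tn).
\]
Moreover, for all $t,n\ge2$ we have $\AN_2(F_{t,n})>n^{1-1/t}/(40t)$.}
\medskip

The first part proves the conjecture of Goldreich and Wigderson for D-canonical circuits whenever $t\ge2\log_2 n$. For fixed $t$, the second part says that an explicit $(t+1)$-linear form is, up to a constant factor, as hard in depth two as the hardest $t$-linear form. In particular, degree $\lceil1/\varepsilon\rceil$ suffices for a bound of $\Omega(n^{1-\varepsilon})$. By the upper bound in~\cite{GW}, this is within one of the least possible degree.

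Our second result allows circuits of any depth.

\medskip
\noindent{\bf Theorem B.\ }
{\it For all $t,n\ge2$,
\[
\AN(F_{t,n})>\frac{t\sqrt{n-1}}{32}.
\]
In particular, $\AN(F_{t,n})=\Theta(N)$ for every fixed $n$, and $\AN(F_{t,n})=N^{1-o(1)}$ if $n=N^{o(1)}$.}
\medskip

Thus the conjecture also holds for ND-canonical circuits when the blocks have bounded length. The strength of Theorem~B depends on the degree. It exceeds $N^{2/3}$ only when $t\gg\sqrt n$, and for constant or logarithmic $t$ it is weaker than the bounds of~\cite{GT}. The model was intended mainly for low degree (see~\cite{Gol}), and there we leave the unbounded-depth problem open. We prove no lower bound for unrestricted depth-three circuits. In fact, Theorem~B implies that in high degree these can be much smaller than canonical circuits (Corollary~\ref{cor:sep}).

\subsection{Methods}

Suppose that a polynomial lies in the square of an ideal $(f_1,\dots,f_s)$. Then its partial derivatives vanish at every common zero of the $f_i$. If a common zero exists, the singular locus therefore has codimension at most $s$. Kumar~\cite{Kum19} and Chatterjee, Kumar, She and Volk~\cite{CKSV} used this principle for branching programs and formulas. Closely related arguments bound the rank of a tensor in terms of its bias~\cite{BHHKK,Lov19} or its geometric rank~\cite{KMZ}.

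Applied directly to a $t$-linear form, the principle gives at most $2n$, because every such form is singular wherever two blocks vanish. To reach $\Omega(tn)$ we work in $(\PP^{n-1})^t$, where no block is zero. There we prove the following.

\medskip
\noindent{\bf Lemma.\ }
{\it The common zeros of the partial derivatives of $F_{t,n}$ in $(\PP^{n-1})^t$ form a set of codimension greater than $t(n-1)/2$.}
\medskip

The proof uses partial fractions to show that, at such a point, the product of the $t$ polynomials has few distinct roots. For $n=2$ the form is a homogenized elementary symmetric polynomial, and the lemma is similar to the estimate used for those polynomials in~\cite{CKSV}.

Two obstacles stand between this lemma and a lower bound. First, in a product of projective spaces even a few forms may have no common zero, as the $n$ variables of one block show. A common zero does exist if the forms satisfy Hall's condition with respect to the blocks. We enforce this condition by fixing a small fraction of the blocks.

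Second, a gate that reads variables from every block can contribute to the output without being multiplied by another gate. In depth two we remove such gates by setting a random half of the blocks to random unit vectors. A given gate stays nonzero and touches nearly all the remaining blocks with probability $2^{-\Omega(t)}$. A union bound then works for logarithmic $t$. Random restrictions were also used for depth two in~\cite{Gol}. In larger depth a gate may see the fixed blocks through other gates, and this argument fails. Instead we add to the ideal the variables that the gate reads in two suitably chosen blocks.

The second part of Theorem~A needs no geometry. It counts restrictions in the manner of Nechiporuk~\cite{Nec66}, and is close to the depth-two argument of Hrube\v{s} and Rao~\cite{HR15} for Boolean circuits with arbitrary gates.

\section{Preliminaries}

We work over an arbitrary field $\F$, and all implied constants are absolute unless a parameter is said to be fixed. Circuits compute formal polynomials. Since these are multilinear, over $\F_2$ this is the same as computing functions. Throughout, $d=n-1\ge1$.

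\subsection{Forms and restrictions}

For $r\in[t]$, the $r$th \emph{block} consists of the variables $X_{r,0},\dots,X_{r,d}$.

\begin{definition}[Forms]
A \emph{form on} $S\subseteq[t]$ is a linear combination of monomials $\prod_{r\in S}X_{r,i_r}$. The forms on $\emptyset$ are the constants, and $0$ is a form on every set.
\end{definition}

To \emph{fix block $r$ to index $i$} is to set $X_{r,i}=1$ and set the other variables of the block to $0$. Fixing all blocks outside $R$ turns a form on $S$ into a form on $S\cap R$.

\begin{definition}[Coefficient forms]
For $R\subseteq[t]$ and an integer $\tau$, let $C_{R,\tau}$ be the coefficient of $u^\tau$ in
\[
\prod_{r\in R}\bigl(X_{r,0}+X_{r,1}u+\dots+X_{r,d}u^d\bigr).
\]
\end{definition}

Thus $F_{t,n}=C_{[t],\lfloor td/2\rfloor}$. Fixing a block $r\in R$ to index $i$ turns $C_{R,\tau}$ into $C_{R\setminus\{r\},\tau-i}$.

\subsection{Multilinear circuits with general gates}

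\begin{definition}[Multilinear circuits and AN-complexity~\cite{GW}]
A circuit is a directed acyclic graph whose nodes are variables and gates, with one gate designated as the output. Each gate is labeled by a multilinear polynomial in its inputs. For a node $v$, let $S(v)$ be the set of blocks containing a variable that has a path, possibly of length zero, to $v$. The circuit is \emph{multilinear} if $S(v)\cap S(v')=\emptyset$ whenever two inputs $v,v'$ of a gate occur in the same monomial of its label. It has \emph{depth two} if every gate other than the output reads only variables.

The \emph{arity} of a circuit is the largest number of inputs of a gate. Its \emph{complexity} is the maximum of its arity and its number of gates. We write $\AN(F)$ for the least complexity of a multilinear circuit computing $F$, and $\AN_2(F)$ for the least complexity of one of depth two.
\end{definition}

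Gates $G$ with $S(G)=\emptyset$ compute constants, and we absorb them into the labels. By induction, each monomial computed at a node $v$ uses only blocks of $S(v)$, and uses each at most once. The \emph{leading form} $g_v$ is the sum of the terms computed at $v$ that use all the blocks of $S(v)$. It is a form on $S(v)$.

\begin{fact}\label{fact:leading}
For every gate $G$, the form $g_G$ is a linear combination of products $g_{v_1}\cdots g_{v_p}$, where $v_1,\dots,v_p$ are inputs of $G$ and $S(v_1),\dots,S(v_p)$ partition $S(G)$. If the circuit computes $F_{t,n}$, then $F_{t,n}$ is the leading form of the output.
\end{fact}

\begin{proof}
A monomial of the label multiplies inputs with disjoint sets of blocks. A term of this product uses all of $S(G)$ exactly when those sets cover $S(G)$ and each input contributes a term of its leading form. The last statement holds because every term of $F_{t,n}\ne0$ uses all $t$ blocks.
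\end{proof}

\subsection{Spread families}

\begin{definition}
A list $S_1,\dots,S_s$ of sets, possibly with repetitions, is \emph{$\beta$-spread on $R$} if for every $T\subseteq R$,
\[
\bigl|\{i:\ \emptyset\ne S_i\cap R\subseteq T\}\bigr|\le\beta|T|.
\]
\end{definition}

\begin{lemma}\label{lem:prune}
For every list of $s$ sets, every finite set $R_0$ and every $\beta>0$, there is $R\subseteq R_0$ with $|R_0\setminus R|\le s/\beta$ on which the list is $\beta$-spread.
\end{lemma}

\begin{proof}
Start with $R=R_0$. As long as some $T\subseteq R$ violates the condition, remove $T$ from $R$. Such a $T$ is nonempty, and removing it makes $S_i\cap R$ empty for more than $\beta|T|$ new indices $i$. Hence at most $s/\beta$ elements are removed in total.
\end{proof}

\subsection{Products of projective spaces}

For $R\subseteq[t]$, let $\PP_R=\prod_{r\in R}\PP^d$ over the algebraic closure $\overline\F$. The variables of block $r$ are the coordinates of the $r$th factor. We use the multihomogeneous B\'ezout theorem in the following form.

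\begin{fact}\label{fact:bezout}
Let $f_1,\dots,f_s$ be forms on nonempty sets $S_1,\dots,S_s\subseteq R$. Suppose that
\[
\prod_{i=1}^s\Bigl(\sum_{r\in S_i}h_r\Bigr)\ne0
\quad\text{in}\quad
\mathbb Z[h_r:r\in R]/(h_r^{d+1}:r\in R).
\]
Then the common zeros of the $f_i$ in $\PP_R$ form a nonempty set of dimension at least $|R|d-s$.
\end{fact}

Indeed, forms that are identically zero may be discarded. The displayed ring is the Chow ring of $\PP_R$, and $\sum_{r\in S_i}h_r$ is the class of the divisor $f_i=0$. The product of these classes is represented by a cycle supported on the intersection of the divisors~\cite[Chapters 2 and 8]{Ful}, so the intersection is nonempty. The dimension bound then follows from Krull's height theorem.

\section{Lower bounds for depth two}

This section proves Theorem~A. Its first part follows from the next theorem.

\begin{theorem}\label{thm:log}
There is an absolute constant $t_0$ such that, for all $n\ge2$ and $t\ge\max\{t_0,2\log_2n\}$,
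\[
\AN_2(F_{t,n})>td/100 .
\]
\end{theorem}

\begin{remark}
A single gate of arity $tn$ computes $F_{t,n}$. Also, only finitely many pairs $(t,n)$ satisfy $2\log_2n\le t<t_0$. So $\AN_2(F_{t,n})=\Theta(tn)$ in the whole range $t\ge2\log_2n$.
\end{remark}

In lower degree we have the following bound.

\begin{theorem}\label{thm:const}
For all $t,n\ge2$, we have $\AN_2(F_{t,n})>n^{1-1/t}/(40t)$.
\end{theorem}

Theorem~\ref{thm:log} rests on a lower bound for the number of generators of an ideal whose square contains a coefficient form. We use the same bound for unbounded depth in Section~\ref{sec:general}.

\begin{theorem}\label{thm:key}
Let $R\ne\emptyset$, let $D=|R|d$, and let $0\le\tau\le D$. Let $f_1,\dots,f_s$ be forms on nonempty sets $S_1,\dots,S_s\subseteq R$ that are $d$-spread on $R$. If $C_{R,\tau}\in(f_1,\dots,f_s)^2$, then
\[
s>\min\{\tau,D-\tau\}.
\]
\end{theorem}

\begin{remark}
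The spread condition cannot be dropped. The $2n$ variables of two blocks of $R$ generate an ideal whose square contains every form on $R$.
\end{remark}

Theorem~\ref{thm:key} is derived from the following estimate on the singular locus.

\begin{lemma}\label{lem:sing}
Let $R,D,\tau$ be as above, and let $a=\min\{\tau,D-\tau\}$. The points of $\PP_R$ at which all first partial derivatives of $C_{R,\tau}$ vanish form a set of dimension at most $D-a-1$.
\end{lemma}

We first prove the two circuit lower bounds, assuming Theorem~\ref{thm:key}. We then prove Lemma~\ref{lem:sing} and deduce Theorem~\ref{thm:key}.

\subsection{Proofs of Theorem~\ref{thm:log} and Theorem~\ref{thm:const}}

Both proofs start from a depth-two circuit of complexity $m$ for $F_{t,n}$. Let $g_1,\dots,g_s$ be the leading forms of the inputs of the output gate, so $s\le m$. Let $S_j$ be the set of blocks of the $j$th input, and let $B_{j,r}$ be the set of indices $i$ such that $X_{r,i}$ occurs in $g_j$. Each input is a variable or a gate that reads only variables, so
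\begin{equation}\label{eq:arity}
\sum_{r=1}^t|B_{j,r}|\le m\qquad\text{for every }j.
\end{equation}
By Fact~\ref{fact:leading}, there are scalars $c_J$ such that
\begin{equation}\label{eq:depth2}
F_{t,n}=\sum_J c_J\prod_{j\in J}g_j,
\end{equation}
where $J$ ranges over the subsets of $[s]$ for which the sets $S_j$, $j\in J$, partition $[t]$. If a block $r\in S_j$ is fixed to an index outside $B_{j,r}$, then $g_j$ becomes zero.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Suppose that $m\le td/100$.

\paragraph*{A random restriction.}
Independently for each block $r$, leave it free with probability $1/2$, and otherwise fix it to a uniformly random index $i_r\in\{0,\dots,d\}$. Let $R_0$ be the set of free blocks. Then $F_{t,n}$ becomes $C_{R_0,\tau}$, where
\[
\tau=\lfloor td/2\rfloor-\sum_{r\notin R_0}i_r .
\]
The last sum has mean $td/4$ and variance at most $td^2$. Similarly, $|R_0|$ has mean $t/2$ and variance $t/4$. By Chebyshev's inequality, with probability $1-O(1/t)$,
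\begin{equation}\label{eq:typical}
|R_0|\ge0.45\,t\qquad\text{and}\qquad0.2\,td\le\tau\le0.3\,td .
\end{equation}

Say that $j$ \emph{survives} if $i_r\in B_{j,r}$ for every $r\in S_j\setminus R_0$. If $j$ does not survive, then $g_j$ becomes zero. Say that $j$ is \emph{dangerous} if it survives and $|R_0\setminus S_j|\le t/100$. By independence and~\eqref{eq:arity},
\begin{align*}
\E\Bigl[\mathbf 1_{j\text{ survives}}\cdot8^{-|R_0\setminus S_j|}\Bigr]
&=\prod_{r\in S_j}\Bigl(\frac12+\frac{|B_{j,r}|}{2n}\Bigr)\prod_{r\notin S_j}\Bigl(\frac12+\frac1{16}\Bigr)\\
&\le\Bigl(\frac9{16}\Bigr)^te^{m/n}.
\end{align*}
Since $m/n\le t/100$, Markov's inequality gives
\[
\Pr[j\text{ is dangerous}]\le\Bigl(\frac9{16}\,(8e)^{1/100}\Bigr)^t\le0.6^t .
\]
There are at most $m\le tn\le t2^{t/2}$ indices $j$. So the probability that one of them is dangerous is at most $t\cdot0.85^t$. For $t_0$ large enough, we can therefore choose a restriction that satisfies~\eqref{eq:typical} and has no dangerous index.

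\paragraph*{Making the family spread.}
Apply Lemma~\ref{lem:prune} to $S_1,\dots,S_s$ and $R_0$, with $\beta=d$. We get a set $R\subseteq R_0$ on which the list is $d$-spread, with
\[
|R_0\setminus R|\le m/d\le t/100 .
\]
Fix the blocks of $R_0\setminus R$ to index $0$. Now $F_{t,n}$ has become $C_{R,\tau}$, and each $g_j$ has become a form $\bar g_j$ on $S_j\cap R$. Let $I$ be the ideal generated by those $\bar g_j$ with $S_j\cap R\ne\emptyset$.

If $j$ survives, then $S_j$ misses more than $t/100$ blocks of $R_0$, and so it misses a block of $R$. Consider a product in~\eqref{eq:depth2} that remains nonzero. All of its indices survive, and their sets together cover $R$. Hence at least two of these sets meet $R$, and the restricted product lies in $I^2$. It follows that $C_{R,\tau}\in I^2$.

Since $|R|\ge0.44\,t$, Theorem~\ref{thm:key} and~\eqref{eq:typical} give
\[
m>\min\{\tau,|R|d-\tau\}\ge0.14\,td,
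\]
a contradiction.
\end{proof}

For the second theorem we leave just one block free, and compare many restrictions of the others.

\begin{proof}[Proof of Theorem~\ref{thm:const}]
If $n<40t$, the claimed bound is less than $1$. So let $n\ge40t$, and suppose that $m\le n^{1-1/t}/(40t)$. Put
\[
b=\lceil n^{1/t}\rceil\le2n^{1/t},\qquad w=\lceil n^{1-1/t}/8\rceil\le b^{t-1}.
\]
Every integer $z$ with $0\le z<w$ satisfies $z\le d/4$. Using its base-$b$ expansion, write $z=z_2+\dots+z_t$, where $z_r$ is a digit times $b^{r-2}$. For each $r$, the number $z_r$ takes at most $b$ values as $z$ varies.

Let $A$ be the set of integers within distance $d/(8t)$ of $d/2$. Then $|A|\ge d/(4t)-1\ge n/(5t)$. Choose $\sigma_2,\dots,\sigma_t\in A$ independently and uniformly. Let $\rho_z$ be the restriction that fixes each block $r\ge2$ to the index $\sigma_r+z_r$, which lies in $[0,d]$. The integer
\[
i(z)=\lfloor td/2\rfloor-\sum_{r=2}^t\sigma_r-z
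\]
lies between $d/8-1/2\ge0$ and $5d/8$. So $\rho_z$ turns $F_{t,n}$ into the variable $X_{1,i(z)}$. These $w$ variables are distinct.

By~\eqref{eq:depth2}, they all lie in the span of the linear forms $g_j|_{\rho_z}$ with $1\in S_j$ and $0\le z<w$. Let $U_r=\{\sigma_r+z_r:0\le z<w\}$. The form $g_j|_{\rho_z}$ is determined by the indices given to the blocks $r\in S_j\setminus\{1\}$, and it is zero unless each of them lies in $B_{j,r}$. Counting the distinct nonzero forms gives
\begin{equation}\label{eq:count}
w\le\sum_{j=1}^s\prod_{r=2}^t\bigl(1+|B_{j,r}\cap U_r|\bigr).
\end{equation}
The sets $U_r$ are independent, and a given index lies in $U_r$ with probability at most $p=b/|A|\le10t\,n^{1/t-1}$. Note that $pm\le1/4$. Taking expectations in~\eqref{eq:count} and using~\eqref{eq:arity}, we get
\[
w\le\sum_{j=1}^s\prod_{r=2}^t\bigl(1+p|B_{j,r}|\bigr)\le me^{pm}<2m\le\frac{n^{1-1/t}}{20t}.
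\]
This contradicts the choice of $w$.
\end{proof}

\subsection{The singular locus of a coefficient form}

Let $\cB_k$ be the space of homogeneous polynomials of degree $k$ in two variables $u,v$ over $\overline\F$. We need a standard consequence of partial fractions, and include its proof.

\begin{claim}\label{clm:fractions}
Let $x_r\in\cB_d$ be nonzero for each $r\in R$. Let $P$ be their product and $L$ their least common multiple. Then
\[
\sum_{r\in R}\frac P{x_r}\,\cB_d=\frac PL\,\cB_{\deg L}.
\]
\end{claim}

\begin{proof}
For a nonzero homogeneous $f$, put $E(f)=\{g/f:g\in\cB_{\deg f}\}$. This space has dimension $\deg f+1$. It consists of the homogeneous rational functions of degree zero whose reduced denominator divides $f$, together with $0$. Therefore
\[
E(f)\cap E(f')=E(\gcd(f,f'))\quad\text{and}\quad E(f)+E(f')\subseteq E(\lcm(f,f')).
\]
Both sides of the inclusion have dimension $\deg f+\deg f'-\deg\gcd(f,f')+1$, so they are equal. By induction, $\sum_rE(x_r)=E(L)$. Multiplying by $P$ proves the claim.
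\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sing}]
Represent a point of $\PP_R$ by nonzero polynomials $x_r=\sum_ix_{r,i}u^iv^{d-i}$, and define $P$ and $L$ as in Claim~\ref{clm:fractions}. Let $\lambda:\cB_D\to\overline\F$ extract the coefficient of $u^\tau v^{D-\tau}$. Then $C_{R,\tau}(x)=\lambda(P)$, and
\[
\frac{\partial C_{R,\tau}}{\partial X_{r,i}}(x)=\lambda\Bigl(u^iv^{d-i}\,\frac P{x_r}\Bigr).
\]
Suppose that all these derivatives vanish. Put $\Delta=P/L$ and $\delta=\deg\Delta=D-\deg L$. By Claim~\ref{clm:fractions}, $\lambda$ vanishes on $\Delta\cdot\cB_{D-\delta}$.

We show that $\delta>a$. Choose a monomial $u^jv^{\delta-j}$ that has a nonzero coefficient $c$ in $\Delta$. If $\delta\le a$, then both exponents of
\[
\mu=u^{\tau-j}\,v^{(D-\tau)-(\delta-j)}
\]
are nonnegative, so $\mu\in\cB_{D-\delta}$. But $\lambda(\Delta\mu)=c\ne0$, a contradiction.

Thus $\deg L\le q$, where $q=D-a-1$. So there is a list of $q$ nonzero linear forms in $u,v$ such that every $x_r$ is, up to a scalar, a product of $d$ of them, with repetitions allowed. There are finitely many ways to specify how often each member of the list occurs in each $x_r$. Each specification defines a morphism $(\PP^1)^q\to\PP_R$. The points in question lie in the union of the images of these morphisms, which has dimension at most $q$.
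\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
For $J\subseteq[s]$, the spread condition with $T=\bigcup_{i\in J}S_i$ gives
\[
|J|\le d\,\Bigl|\bigcup_{i\in J}S_i\Bigr|.
\]
Apply Hall's theorem with $d$ copies of each block. It gives a choice of $\varphi(i)\in S_i$ for every $i$ such that each block is chosen at most $d$ times.

The polynomial $\prod_i\sum_{r\in S_i}h_r$ has nonnegative integer coefficients. It contains the monomial $\prod_ih_{\varphi(i)}$, whose exponents are all at most $d$. So Fact~\ref{fact:bezout} applies, and the common zeros of the $f_i$ form a nonempty set $Z\subseteq\PP_R$ of dimension at least $D-s$.

Since $C_{R,\tau}\in(f_1,\dots,f_s)^2$, the product rule shows that its first partial derivatives lie in $(f_1,\dots,f_s)$. They therefore vanish on $Z$. By Lemma~\ref{lem:sing},
\[
D-s\le\dim Z\le D-\min\{\tau,D-\tau\}-1. \qedhere
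\]
\end{proof}

\section{Lower bounds for unbounded depth}\label{sec:general}

In a circuit of larger depth, a gate below the output may read both variables and other gates. Its leading form can then involve every variable, so~\eqref{eq:arity} no longer holds. In this section we use only the bound on the number of variables that a gate reads directly.

\subsection{A tradeoff between arity and number of gates}

\begin{theorem}\label{thm:tradeoff}
Let $t,n\ge2$, and suppose that $F_{t,n}$ has a multilinear circuit with $s$ gates and arity $k$. If $s\le td/32$ and $k\le td/32$, then
\[
sk>t^2d/1024 .
\]
\end{theorem}

This implies Theorem~B, because a circuit with $s,k\le t\sqrt d/32$ would satisfy the hypotheses and violate the conclusion.

The proof uses a decomposition lemma. For two blocks it amounts to the decomposition of Goldreich and Wigderson~\cite{GW} into a matrix of low rank and matrices supported on small rectangles. Given a nonempty $R\subseteq[t]$, call a gate $G$ \emph{full} if $R\subseteq S(G)$, and \emph{proper} if $S(G)\cap R$ is neither $\emptyset$ nor $R$.

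\begin{lemma}\label{lem:decomp}
Take a multilinear circuit for $F_{t,n}$, fix the blocks outside $R$, and denote restricted forms by a bar. Then
\[
\bar F_{t,n}=\sum_{G\text{ proper}}\bar g_G\,H_G+\sum_{G\text{ full}}Q_G,
\]
where $H_G$ is a form on $R\setminus S(G)$, and $Q_G$ is a form on $R$ that involves only variables read directly by $G$.
\end{lemma}

\begin{proof}
Expressions of this shape form a linear space $\mathcal L$. We show, in topological order, that $\bar g_G\in\mathcal L$ for every full gate $G$. This suffices, since the output is full.

Consider a product $\bar g_{v_1}\cdots\bar g_{v_p}$ in the expansion of $\bar g_G$ given by Fact~\ref{fact:leading}. The sets $S(v_i)\cap R$ are disjoint and cover $R$. There are three cases.
\begin{itemize}
\item Some $v_i$ is a full gate. Then the other factors are constants, and the product lies in $\mathcal L$ by induction.
\item Some $v_i$ is a proper gate. Then the product is $\bar g_{v_i}$ times a form on $R\setminus S(v_i)$.
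\item Every gate among the $v_i$ has $S(v_i)\cap R=\emptyset$. Then the product is a scalar times a monomial on $R$ in variables read directly by $G$.
\end{itemize}
In each case the product lies in $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Suppose that $sk\le t^2d/1024$.

\paragraph*{The proper gates.}
Apply Lemma~\ref{lem:prune}, with $R_0=[t]$ and $\beta=d/2$, to the list of the $2s$ sets $S(G)$ and $[t]\setminus S(G)$. The list is $(d/2)$-spread on a set $R$ with
\[
|R|\ge t-4s/d\ge7t/8 .
\]
Put $D=|R|d$ and $\tau=\lfloor D/2\rfloor$. The integer $\lfloor td/2\rfloor-\tau$ lies between $0$ and $(t-|R|)d$, so we can fix the blocks outside $R$ to indices with this sum. Then $\bar F_{t,n}=C_{R,\tau}$. Decompose this form by Lemma~\ref{lem:decomp}. The forms $\bar g_G$ and $H_G$, for proper $G$, number at most $2s$. Their sets of blocks are nonempty and $(d/2)$-spread on $R$.

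\paragraph*{The full gates.}
We go through the full gates one at a time and mark some variables. For the current gate $G$, call a block of $R$ \emph{available} if $G$ directly reads at most $8k/t$ of its variables, and at most $d/4$ of its variables have been marked so far. We choose two distinct available blocks, and mark all the variables that $G$ reads directly in them.

To see that this is always possible, note that at any stage the number of marked variables is at most
\[
s\cdot2\cdot\frac{8k}t\le\frac{td}{64}.
\]
So at most $t/16$ blocks have more than $d/4$ marked variables. At most $t/8$ blocks contain more than $8k/t$ inputs of $G$. The number of available blocks is therefore at least
\[
\frac{7t}8-\frac t{16}-\frac t8=\frac{11t}{16}>1,
\]
so it is at least two.

At the end, each block has at most $d/4+8k/t\le d/2$ marked variables. Regard each marked variable as a form on its block. The corresponding list of singletons is then $(d/2)$-spread on $R$.

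\paragraph*{Applying Theorem~\ref{thm:key}.}
Let $I$ be the ideal generated by the marked variables and by the forms $\bar g_G,H_G$ for proper $G$. The sets of blocks of these generators are $d$-spread on $R$, and the number of generators is at most
\[
2s+\frac{td}{64}\le\frac{5td}{64}.
\]
Each product $\bar g_GH_G$ lies in $I^2$. Each monomial of $Q_G$ contains a variable from both blocks chosen for $G$, and these two variables are marked. So $Q_G\in I^2$ as well, and hence $C_{R,\tau}\in I^2$.

By Theorem~\ref{thm:key}, the number of generators is at least $\lfloor D/2\rfloor+1>7td/16$. This is a contradiction.
\end{proof}

\subsection{Canonical versus unrestricted circuits}

When the blocks have length two, $F_{t,n}$ has small unrestricted circuits of depth three. Together with Theorem~B, this shows that canonical circuits can be far from optimal for multilinear forms of high degree.

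\begin{corollary}\label{cor:sep}
Over $\F_2$, the form $F_{t,2}$ in $N=2t$ variables satisfies $\AN(F_{t,2})>N/64$, and has a depth-three AND/OR circuit of size $2^{O(\sqrt N\log N)}$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~B. For the upper bound we use the standard construction for symmetric functions. Since $F_{t,2}$ is invariant under permuting the blocks, its value is determined by how many blocks take each of the four values in $\F_2^2$.

Split the blocks into at most $q=\lceil\sqrt t\rceil$ groups of size at most $q$. There are at most $(q+1)^{4q}$ ways to specify the four counts in every group. Each specification can be checked by a CNF with at most $q\,4^q$ clauses. The OR of the CNFs whose specifications give the value $1$ computes $F_{t,2}$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BHHKK}
A.~Bhrushundi, P.~Harsha, P.~Hatami, S.~Kopparty and M.~Kumar.
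On multilinear forms: bias, correlation, and tensor rank.
In \emph{APPROX/RANDOM}, 2020.

\bibitem{CKSV}
P.~Chatterjee, M.~Kumar, A.~She and B.~L.~Volk.
Quadratic lower bounds for algebraic branching programs and formulas.
\emph{Computational Complexity} 31, 2022. arXiv:1911.11793.

\bibitem{Ful}
W.~Fulton.
\emph{Intersection Theory}. Second edition, Springer, 1998.

\bibitem{Gol}
O.~Goldreich.
Improved bounds on the AN-complexity of $O(1)$-linear functions.
\emph{Computational Complexity} 31, 2022. ECCC TR19-171.

\bibitem{GT}
O.~Goldreich and A.~Tal.
Matrix rigidity of random Toeplitz matrices.
\emph{Computational Complexity} 27, 2018. Preliminary version in \emph{STOC}, 2016.

\bibitem{GW}
O.~Goldreich and A.~Wigderson.
On the size of depth-three Boolean circuits for computing multilinear functions.
ECCC TR13-043, 2013. Also in \emph{Computational Complexity and Property Testing}, Springer, 2020.

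\bibitem{Has86}
J.~H{\aa}stad.
Almost optimal lower bounds for small depth circuits.
In \emph{STOC}, 1986.

\bibitem{HR15}
P.~Hrube\v{s} and A.~Rao.
Circuits with medium fan-in.
In \emph{CCC}, pages 381--391, 2015.

\bibitem{KMZ}
S.~Kopparty, G.~Moshkovitz and J.~Zuiddam.
Geometric rank of tensors and subrank of matrix multiplication.
In \emph{CCC}, 2020.

\bibitem{Kum19}
M.~Kumar.
A quadratic lower bound for homogeneous algebraic branching programs.
\emph{Computational Complexity} 28, 2019.

\bibitem{Lov19}
S.~Lovett.
The analytic rank of tensors and its applications.
\emph{Discrete Analysis}, 2019.

\bibitem{Nec66}
E.~I.~Nechiporuk.
On a Boolean function.
\emph{Soviet Mathematics Doklady} 7, 1966.

\bibitem{OAI26}
OpenAI.
Beyond the square-root exponent for depth-three Boolean circuits.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{PPZ99}
R.~Paturi, P.~Pudl\'ak and F.~Zane.
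Satisfiability coding lemma.
\emph{Chicago Journal of Theoretical Computer Science}, 1999.

\bibitem{Val77}
L.~G.~Valiant.
Graph-theoretic arguments in low-level complexity.
In \emph{MFCS}, 1977.

\end{thebibliography}
}

\end{document}
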